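\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\dashnorm{\,\,\text{\bf--}\kern-.5em\|}
\newcommand\bC{\mathbb{C}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\av[1]{\langle #1\rangle}

\begin{document}

\title[The exact summability of $b$ and $c$]
{On parabolic equations in Morrey spaces: the exact range of summability of $b$ and $c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all critical mixed-norm Morrey classes in which smallness of $b$
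(if $\beta>1$) and of $c$ (if $\beta>2$) guarantees unique solvability in
$E^{1,2}_{p,q,\beta}$ of parabolic equations with VMO $a$. Both orders of
integration and all endpoints are included. We also prove solvability for
$\beta=1,2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\geq2$ and a number $\delta\in(0,1]$, and write the points
of $\bR^{d+1}$ as $(t,x)$, $x=(x^1,\dots,x^d)$. Our subject is the equation
\begin{equation}\label{eq}
\cL u-(c+\lambda)u=f,\qquad \cL u=\partial_tu+a^{ij}D_{ij}u+b^iD_iu,
\end{equation}
in $\bR^{d+1}$. The coefficients are Borel, the matrix $a$ is symmetric with
spectrum in $[\delta,\delta^{-1}]$ and has small mean oscillation in $x$,
and $\lambda$ is large. The free term belongs to the Morrey space
$E_{p,q,\beta}$ defined in Section \ref{s2}, where $p$ refers to $x$,
$q$ refers to $t$, and $0<\beta\leq d/p+2/q$.

N.V.~Krylov \cite[Theorem 3.5]{K1} proved that \eqref{eq} is uniquely
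solvable in $E^{1,2}_{p,q,\beta}$ for $\beta\neq1,2$. He requires $b$ to be
locally small in $E_{p\beta,q\beta,1}$ if $\beta>1$, and $c$ to be locally
small in $E_{p\beta,q\beta,2}$ if $\beta>2$. The same exponents are used in
his later paper \cite{K2}, where $c=0$, $\beta>1$, and the inner integration
in the norm is in $t$.

For unmixed norms, the estimate of the lower order terms is known to need
less: any exponent larger than $p$ will do. This goes back to the
Fefferman--Phong inequality \cite{Fe}. Its versions in Morrey spaces are due
to Olsen \cite{Ol} and to Sawano, Sugano, and Tanaka \cite{SST}, and
parabolic versions are found in Kinzebulatov \cite{Ki} and Krylov
\cite{K3,K4}. In mixed Lebesgue norms, \cite[Section 2]{K5} has such an
estimate for coefficients that belong, uniformly in $t$, to a Morrey class
in $x$ with exponent larger than $\max(p,q)$.

One might therefore expect that $b\in E_{r,s,1}$ and $c\in E_{r,s,2}$ can be
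allowed whenever $r>p$ and $s>q$. We show that this is false, and we
determine all pairs $(r,s)\in(1,\infty)^2$ that can be allowed. To describe
the main part of the answer, let $k=1$ for $b$ and $k=2$ for $c$. Suppose
that $\beta>k$, $r>p$, $s>q$, and the inner integration is in $x$. Then
smallness in $E_{r,s,k}$ guarantees unique solvability {\em if and only if}
$$
s\geq p\quad\text{or}\quad
\max\Big\{\frac\xi r+\frac\tau s:\ 0\leq\xi\leq d,\ 0\leq\tau\leq2,\
\frac\xi p+\frac\tau q\leq\beta\Big\}\leq k .
$$
For the pair $(p\beta,q\beta)$ this maximum equals $1$. We also treat the
excluded values $\beta=k$, where a logarithm enters the condition.

Here are two illustrations. If $|b|=\varepsilon/|x|$ with small
$\varepsilon$ and $\beta>1$, then \cite{K1,K2} need $p\beta<d$, while we
need $p<d$. For $|c|=\varepsilon/|x|^2$ and $\beta>2$, the condition
$2p\beta<d$ becomes $2p<d$. Next, take $d=3$, $p=4$, $q=2$, $\beta=7/4$,
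with the inner integration in $x$. For the drift, \cite{K1} gives
$(r,s)=(7,7/2)$. The pairs $(4+\varepsilon,4)$ and $(4,4+\varepsilon)$ work
as well, whereas $(4,4)$ and $(5,3)$ do not.

Section \ref{s2} contains the definitions and two theorems on multipliers.
The main results are stated in Section \ref{s3} and derived from these two
theorems in Section \ref{s4}. The multiplier theorems are proved in Sections
\ref{s5} and \ref{s6}.

We finish this section with notation. The norm in $L_{p,q}$ is either
$$
\big\|\,\|f\|_{L_p(dx)}\big\|_{L_q(dt)}\ \ \text{(standard order)}
\quad\text{or}\quad
\big\|\,\|f\|_{L_q(dt)}\big\|_{L_p(dx)}\ \ \text{(reversed order)},
$$
and the same choice is made for all spaces. We call the inner variable $y_1$
and the outer one $y_2$, and we label their parabolic dimensions and the
exponents accordingly:
$$
\begin{array}{l|cccc}
&(y_1,y_2)&(d_1,d_2)&(p_1,p_2)&(r_1,r_2)\\ \hline
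\text{standard}&(x,t)&(d,2)&(p,q)&(r,s)\\
\text{reversed}&(t,x)&(2,d)&(q,p)&(s,r)
\end{array}
$$
Put $\|f\|_{(\pi_1,\pi_2)}=\|\,\|f\|_{L_{\pi_1}(dy_1)}\|_{L_{\pi_2}(dy_2)}$,
so that $\|f\|_{L_{p,q}}=\|f\|_{(p_1,p_2)}$. The set of translates of
$C_\rho=[0,\rho^2)\times\{|x|<\rho\}$ is $\bC_\rho$. By $I_A$ we denote the
indicator of $A$, by $\av f_A$ the average of $f$ over $A$, and
$$
\dashnorm f\|_{L_{p,q}(A)}=\|fI_A\|_{L_{p,q}}/\|I_A\|_{L_{p,q}},\qquad
F[u]=|\partial_tu|+|D^2u|,\qquad \pi'=\frac\pi{\pi-1}.
$$
The norm of a list of functions is the sum of their norms. Constants $N$ may
vary from line to line. They depend only on $d$ and the exponents, and also
on $\delta$ when the equation is involved. We write $A\asymp B$ if
$N^{-1}A\leq B\leq NA$.

\section{Morrey spaces}\label{s2}

Throughout the paper
$$
p,q,r,s\in(1,\infty),\qquad 0<\beta\leq\kappa:=d/p+2/q,\qquad k\in\{1,2\}.
$$
As in \cite{K1}, the spaces $E_{p,q,\beta}$ and $E^{1,2}_{p,q,\beta}$ are
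defined by the norms
$$
\|g\|_{E_{p,q,\beta}}=\sup_{\rho\leq1,\,C\in\bC_\rho}\rho^\beta
\dashnorm g\|_{L_{p,q}(C)},\qquad
\|u\|_{E^{1,2}_{p,q,\beta}}=\|u,Du,D^2u,\partial_tu\|_{E_{p,q,\beta}}.
$$
We abbreviate them to $E$ and $E^{1,2}$. The first formula also defines
$E_{r,s,k}$. The symbol $D^{2-k}u$ means $Du$ if $k=1$ and $u$ if $k=2$. Set
$$
\Phi=\max\Big\{\frac{\xi_1}{r_1}+\frac{\xi_2}{r_2}:\ 0\leq\xi_i\leq d_i,\
\frac{\xi_1}{p_1}+\frac{\xi_2}{p_2}\leq\beta\Big\}.
$$
If $\{i,j\}=\{1,2\}$ and $p_i/r_i\geq p_j/r_j$, the maximum is attained by
taking $\xi_i$ as large as possible. Hence
\begin{equation}\label{Phi}
\Phi=\begin{cases}\beta p_i/r_i&\text{if }\beta\leq d_i/p_i,\\
d_i/r_i+(\beta-d_i/p_i)p_j/r_j&\text{if }\beta>d_i/p_i.\end{cases}
\end{equation}

\begin{definition}\label{adm}
For $\beta>k$ we call $(r,s)$ {\em $k$-admissible} if one of the following
holds:
\begin{itemize}
\item[(a)] $r_1\geq p_1$, $r_2>p_2$, and $\Phi\leq k$;
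\item[(b)] $r_1>p_1$ and $r_2>\max(p_1,p_2)$;
\item[(c)] $r_1>p_1$, $r_2=p_1\geq p_2$, and either $kp_1>d_2$ or the order
is standard;
\item[(d)] $r_1=p_1$, $r_2>\max(p_1,p_2)$, and $kp_1>d_1$;
\item[(e)] $r_1>p_1$, $r_2=p_2$, and $\Phi\leq k$. If $\Phi=k$, we also
require that either $p_2\leq p_1$, or $\beta=\kappa$ and
$1/p_1\leq1/p_2+1/r_1$.
\end{itemize}
For $\beta=k$ the $k$-admissible pairs are those with $r>p$, $s>q$ and, if
$p_1\leq p_2$, also $(p,q)$. For $\beta<k$ the $k$-admissible pair is $(p,q)$.
\end{definition}

Let $\omega_k(\tau)$ equal $0$ if $\beta>k$, $\ln(1/\tau)$ if $\beta=k$, and
$\tau^{\beta-k}$ if $\beta<k$. For $\rho_0\in(0,1]$ introduce
$$
[g]_{k,\rho_0}=\sup_{\rho\leq\rho_0,\,C\in\bC_\rho}\rho^k\Big(
\dashnorm g\|_{L_{r,s}(C)}+\omega_k(\rho/\rho_0)\dashnorm g\|_{L_{p,q}(C)}\Big).
$$
In particular, $[g]_{k,1}=\|g\|_{E_{r,s,k}}$ if $\beta>k$.

\begin{theorem}\label{suff}
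If $(r,s)$ is $k$-admissible, then for all Borel $g\geq0$ and $u\in E^{1,2}$
\begin{equation}\label{mult}
\|gD^{2-k}u\|_E\leq N[g]_{k,1}\|u\|_{E^{1,2}}.
\end{equation}
\end{theorem}

\begin{theorem}\label{nec}
If $\beta>k$ and $(r,s)$ is not $k$-admissible, then there is no $N$ with
which \eqref{mult} holds for all $u\in C_0^\infty$ and
$0\leq g\in C_0^\infty$.
\end{theorem}

\begin{remark}\label{log}
For $\beta=k<\kappa$ the logarithm is necessary. Take
$0\leq\zeta\in C_0^\infty$ equal to $1$ near $\bar C_1$. For
$2^{-m-1}<\rho\leq2^{-m}\leq1$ set
$$
u=(x^1)^{2-k}\sum_{j=0}^m\zeta(4^jt,2^jx).
$$
Then $|D^{2-k}u|=m+1$ on $C_\rho$. Writing $k=k_1+k_2$ with $0<k_1<d/p$ and
$0<k_2<2/q$, we have
$$
|u|+|Du|+F[u]\leq N(|x|+|t|^{1/2})^{-k}\leq N|x|^{-k_1}|t|^{-k_2/2}\in E.
$$
So, if $\|gD^{2-k}v\|_E\leq K\|v\|_{E^{1,2}}$ for all $v$, the translates of
$u$ give $\rho^k\ln(e/\rho)\dashnorm g\|_{L_{p,q}(C)}\leq NK$ for
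$C\in\bC_\rho$. Consequently, for $p_1\leq p_2$ and $(r,s)=(p,q)$, the
quantity $[g]_{k,1}$ is comparable to the best $K$ for each individual $g$.
\end{remark}

\section{Main result}\label{s3}

Fix a $1$-admissible pair, used to compute $[b]_{1,\rho_0}$, and a
$2$-admissible pair, used to compute $[c]_{2,\rho_0}$. The two pairs need not
be related. Also fix $\rho_0\in(0,1]$. The numbers $\theta$ and
$\check\varepsilon$ below are supplied by Theorem \ref{main}.

\begin{assumption}\label{Aa}
For all $\rho\leq\rho_0$ and $C=J\times B\in\bC_\rho$, the average over $C$
of $|a(t,x)-\av{a(t,\cdot)}_B|$ is at most $\theta$.
\end{assumption}

\begin{assumption}\label{Ab}
We have $[b]_{1,\rho_0}+[c]_{2,\rho_0}\leq\check\varepsilon$.
\end{assumption}

\begin{theorem}\label{main}
There are $\theta=\theta(d,\delta,p,q,\beta)>0$ and positive
$\check\varepsilon,\check\lambda,N$, depending only on $d,\delta,p,q,\beta$
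and the two pairs, with the following property. Under Assumptions \ref{Aa}
and \ref{Ab}, for every $\lambda\geq\check\lambda\rho_0^{-2}$ and
$f\in E_{p,q,\beta}$, equation \eqref{eq} has exactly one solution in
$E^{1,2}_{p,q,\beta}$, and
\begin{equation}\label{est}
\|\partial_tu,D^2u,\sqrt\lambda Du,\lambda u\|_{E_{p,q,\beta}}
\leq N\rho_0^{\kappa-\beta-d-2}\|f\|_{E_{p,q,\beta}}.
\end{equation}
\end{theorem}

No pair can be added to the list (a)--(e).

\begin{theorem}\label{sharp}
Let $\beta>k$, $\varepsilon>0$, $a^{ij}=\delta^{ij}$, and suppose that
$(r,s)$ is not $k$-admissible. If $k=1$, there is an infinitely
differentiable $b$ with $\|b\|_{E_{r,s,1}}\leq\varepsilon$ such that, with
$c=0$, there is no $\lambda\in\bR$ for which \eqref{eq} is uniquely solvable
in $E^{1,2}_{p,q,\beta}$ for all $f\in E_{p,q,\beta}$. If $k=2$, the same
happens for $b=0$ and an infinitely differentiable $c$ with
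$\|c\|_{E_{r,s,2}}\leq\varepsilon$.
\end{theorem}

\begin{remark}
Theorem \ref{main} covers the coefficients of \cite[Theorem 3.5]{K1}. For
$\beta>k$ the pair $(p\beta,q\beta)$ satisfies (a), and so does
$(p\beta/k,q\beta/k)$. For $\beta<k$ we have
$[g]_{k,\rho_0}\leq2\rho_0^{k-\beta}\|g\|_E$, so any $g\in E$ is allowed once
$\rho_0$ is small. Note also that $\check\varepsilon$ does not depend on the
scale at which the oscillation of $a$ becomes small.
\end{remark}

\begin{remark}
For $\beta=k$ our optimality statements are those of Remarks \ref{log} and
\ref{log2}. If $\beta=k$ and either $p_1>p_2$ or $\beta=\kappa$, we do not
claim that Definition \ref{adm} lists every pair that works.
\end{remark}

\section{Proof of Theorems \ref{main} and \ref{sharp}}\label{s4}

We use the following known result on equations without lower order terms. It
consists of Lemma 4.11 and Theorem 4.12 of \cite{K1}, taken with $\rho_a=1$
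and $\alpha=\min(\beta,1)/2$. They are stated there for both orders and do
not exclude $\beta=1,2$. For the reversed order and $\beta>1$, a separate
detailed proof is given in \cite{K2}.

\begin{theorem}[Krylov]\label{model}
There are $\theta>0$, $\check\lambda\geq1$, and $N_0$, depending only on
$d,\delta,p,q,\beta$, such that the following holds. If Assumption \ref{Aa}
is satisfied with $\rho_0=1$ and $\lambda\geq\check\lambda$, then
$A_\lambda=\partial_t+a^{ij}D_{ij}-\lambda$ maps $E^{1,2}$ one-to-one onto
$E$, and
$\|\partial_tu,D^2u,\sqrt\lambda Du,\lambda u\|_E\leq N_0\|A_\lambda u\|_E$.
\end{theorem}

{\bf Proof of Theorem \ref{main}}. First let $\rho_0=1$. By Theorems
\ref{suff} and \ref{model},
$$
\|b^iD_iu-cu\|_E\leq N\check\varepsilon\|u\|_{E^{1,2}}
\leq NN_0\check\varepsilon\|A_\lambda u\|_E .
$$
If $NN_0\check\varepsilon\leq1/2$, a Neumann series gives existence,
uniqueness, and \eqref{est}.

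For general $\rho_0$ we rescale as in \cite[Remark 3.9]{K1}. The function
$u(\rho_0^2t,\rho_0x)$ satisfies the equation with coefficients
$(a,\rho_0b,\rho_0^2c)(\rho_0^2t,\rho_0x)$ and parameter $\rho_0^2\lambda$.
These coefficients satisfy our assumptions with $1$ in place of $\rho_0$. We
obtain unique solvability and \eqref{est} without the power of $\rho_0$, for
the norm in which only $\rho\leq\rho_0$ is allowed. A cylinder of radius
$\rho\in[\rho_0,1]$ is covered by $N(\rho/\rho_0)^{d+2}$ cylinders of radius
$\rho_0$. So the full norm exceeds the restricted one by at most the factor
$N\rho_0^{\kappa-\beta-d-2}$. \qed

\medskip
The failure of \eqref{mult} does not by itself rule out solvability. The next
lemma makes this passage by means of rapid oscillations.

\begin{lemma}\label{osc}
Let $u_n,g_n\in C_0^\infty$, $g_n\geq0$, $\|u_n\|_{E^{1,2}}\leq1$, and
$\|g_nD^{2-k}u_n\|_E\to\infty$. Assume that the supports of $|u_n|+g_n$ are
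at mutual distances at least $10$. Then the conclusion of Theorem
\ref{sharp} about solvability holds for a smooth $b$ (if $k=1$) or $c$ (if
$k=2$) whose absolute value is at most $\sum_ng_n$.
\end{lemma}

Proof. Put $w=D^{2-k}u_n$. For $\eta>0$ and $m\geq1$ set
$$
\varphi=\frac{g_n|w|^2}{(|w|^2+\eta)^{1/2}},\quad
h_n=\frac{g_nw\sin(mx^1)}{(|w|^2+\eta)^{1/2}},\quad
v_n=u_n+m^{-2}\varphi\sin(mx^1).
$$
These functions are in $C_0^\infty$, $|h_n|\leq g_n$, and
$h_n\cdot w=\varphi\sin(mx^1)$. Fix $\eta$ so small that
$\|\varphi\|_E\geq\|g_nw\|_E/2$. As $m\to\infty$, uniformly on $\bR^{d+1}$,
$$
(v_n,Dv_n,\partial_tv_n)\to(u_n,Du_n,\partial_tu_n),\qquad
\Delta v_n+\varphi\sin(mx^1)\to\Delta u_n .
$$
Since $|\sin(mx^1)|\to2/\pi$ weakly, we also have
$\liminf_m\|\varphi\sin(mx^1)\|_E\geq(2/\pi)\|\varphi\|_E$. Hence we can
choose $m=m(n)$ so that $\|\Delta v_n\|_E\to\infty$, while $v_n$ and
$\partial_tv_n+\Delta v_n+h_n\cdot D^{2-k}v_n$ stay bounded in $E$.

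Take $b=\sum h_n$ if $k=1$ and $c=-\sum h_n$ if $k=2$. Then
$\cL v_n-(c+\lambda)v_n$ is bounded in $E$ for every $\lambda$. Suppose that
\eqref{eq} is uniquely solvable for all $f\in E$. The solution operator
$E\to E^{1,2}$ is closed, because the coefficients are locally bounded.
Therefore it is bounded, which contradicts $\|\Delta v_n\|_E\to\infty$. \qed

\medskip
{\bf Proof of Theorem \ref{sharp}}. By Theorem \ref{nec} and translation
there are $u_n,g_n$ as in Lemma \ref{osc} with
$\|g_n\|_{E_{r,s,k}}\leq\varepsilon$. A cylinder of radius at most $1$ meets
at most one of the supports. Thus $\|\sum g_n\|_{E_{r,s,k}}\leq\varepsilon$.
\qed

\begin{remark}\label{log2}
Let $\beta=k<\kappa$, $d/r+2/s\geq k$, and $0\leq\gamma<1$. Theorem
\ref{main} becomes false if $\omega_k$ is replaced with $\omega_k^\gamma$.
Indeed, take $u$ and $\zeta$ from Remark \ref{log} and
$g=\varepsilon\rho^{-k}\ln^{-\gamma}(e/\rho)\,\zeta(t/\rho^2,x/\rho)$. The
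modified $[g]_{k,1}$ is at most $N\varepsilon$, whereas
$\|gD^{2-k}u\|_E\to\infty$ as $\rho\downarrow0$. So Lemma \ref{osc} applies.
\end{remark}

\section{Proof of Theorem \ref{suff}}\label{s5}

A {\em box} $Q$ of side $\ell=\ell_Q$ is the product of a time interval of
length $\ell^2$ and a cube of edge $\ell$. We write $Q=Q_1\times Q_2$
according to the variables $y_1,y_2$, so that $|Q_i|=\ell^{d_i}$, and we call
the $Q_i$ boxes of side $\ell$ too. For each $e\in\{0,1/3\}^d$ the cubes
\begin{equation}\label{grid}
2^{-n}\big([0,1)^d+m+(-1)^ne\big),\qquad m\in\bZ^d,\quad n\geq0,
\end{equation}
form a nested grid. Their products with the intervals $4^{-n}[l,l+1)$,
$l\in\bZ$, are the {\em dyadic boxes}. We use $e=0$ except in the last step
of the proof.

Let $M_i$ be the uncentered Hardy--Littlewood operator in $y_i$. Both $M_1$
and $M_2$ are bounded in the norm $\|\cdot\|_{(\pi_1,\pi_2)}$ if
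$1<\pi_1,\pi_2<\infty$ (for $M_2$ see \cite{FS}). By \cite{CR}, for
$0<\gamma<1$ and boxes $J$ in $y_2$,
\begin{equation}\label{CR}
\av{(M_2\varphi)^\gamma}_J\leq N(d,\gamma)\inf_J(M_2\varphi)^\gamma .
\end{equation}
We need three lemmas. The first is a form of Carleson's lemma, and the second
is an extrapolation argument in the manner of Rubio de Francia.

\begin{lemma}\label{carl}
Let $\cF$ be a family of dyadic boxes, let $\nu_Q\geq0$, and let $G,W\geq0$
be functions. If $\sum_{Q\in\cF,Q\subset S}\nu_Q\leq\int_SW$ for all
$S\in\cF$, then $\sum_{Q\in\cF}\nu_Q\inf_QG\leq\int GW$.
\end{lemma}

Proof. For $\tau>0$, the maximal boxes among those $Q\in\cF$ with
$\inf_QG>\tau$ are disjoint subsets of $\{G>\tau\}$. So the sum of $\nu_Q$
over all such $Q$ is at most $\int_{\{G>\tau\}}W$. Now integrate in $\tau$.
\qed

\begin{lemma}\label{extr}
Let $\pi=p_1$. If $p_2>p_1$, fix $\sigma\in(1,(p_2/\pi)')$. There is $N_1$
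with the following property. Let $X,G\geq0$, and suppose that
$\int X^\pi w\leq K^\pi\int G^\pi w$ for all $w=w(y_2)>0$ such that, for all
boxes $J$,
\begin{equation}\label{w}
\sup_Jw\leq N_1\av w_J\ \ \text{if }p_2\leq p_1,\qquad
\av{w^\sigma}_J^{1/\sigma}\leq N_1\inf_Jw\ \ \text{if }p_2>p_1.
\end{equation}
Then $\|X\|_{L_{p,q}}\leq NK\|G\|_{L_{p,q}}$.
\end{lemma}

Proof. We may assume that $0<\|G\|_{L_{p,q}}<\infty$. If $p_2\leq p_1$, take
$\varphi(y_2)=\|G(\cdot,y_2)\|_{L_\pi}$ and $w=(M_2\varphi)^{p_2-\pi}$.
Jensen's inequality and \eqref{CR} yield \eqref{w}. Also
$\int G^\pi w\leq\int\varphi^{p_2}$, and by H\"older's inequality
$$
\|X\|_{L_{p,q}}\leq\Big(\int X^\pi w\Big)^{1/\pi}
\|M_2\varphi\|_{L_{p_2}}^{1-p_2/\pi}\leq NK\|\varphi\|_{L_{p_2}}.
$$
If $p_2>p_1$, put $m=(p_2/\pi)'$ and fix $\tau\in(\sigma,m)$. For
$\varphi(y_2)\geq0$ with $\|\varphi\|_{L_m}=1$, the function
$w=(M_2\varphi^\tau)^{1/\tau}\geq\varphi$ satisfies \eqref{w} by \eqref{CR},
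and $\|w\|_{L_m}\leq N$. Thus
$\int X^\pi\varphi\leq NK^\pi\|G\|^\pi_{L_{p,q}}$, and we take the supremum
over $\varphi$. \qed

\medskip
The third lemma is a variant of inequalities of Chang, Wilson, and Wolff
\cite{CWW} and Wilson \cite{Wi}. We prove it in the form that we need.

\begin{lemma}\label{wilson}
Let $1<p\leq2$, $r>p$, and $0\leq g\in L_{r,{\rm loc}}(\bR^d)$. For finitely
many cubes $B$ of one grid \eqref{grid}, let $\phi_B$ be smooth functions
supported in $B$ with $\int\phi_B=0$ and $|D\phi_B|\leq c_B/\ell_B$. Then
\begin{equation}\label{wil}
\int_{\bR^d}\Big|\sum_B\phi_B\Big|^pg^p\,dx\leq
N\sum_Bc_B^p|B|\av{g^r}_B^{p/r}.
\end{equation}
\end{lemma}

Proof. Let $P_n$ be the averaging over the cubes of edge $2^{-n}$. Put
$\eta=p/r<1$ and $Y_n=P_n(g^r)$. We first prove \eqref{wil} for functions
$\phi_B$ of a different kind: they vanish outside $B$, have zero integral,
are constant on the children of $B$, and satisfy $|\phi_B|\leq c_B$.

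Let $X_n=\sum_{\ell_B>2^{-n}}\phi_B$. On a cube $B$ of edge $2^{-n}$ the
functions $X_n,Y_n$ are constant, and $Y_{n+1}=(1+h)Y_n$ with
$-1\leq h\leq2^d$ and $\av h_B=0$. For some $\epsilon=\epsilon(d,\eta)>0$,
\begin{gather*}
(1+h)^\eta\leq1+\eta h-\epsilon h^2,\qquad|(1+h)^\eta-1|\leq|h|,\\
|X_n+\phi_B|^p\leq|X_n|^p+p|X_n|^{p-1}({\rm sign}\,X_n)\phi_B+N|\phi_B|^p .
\end{gather*}
Since $\av{\phi_B}_B=0$, it follows that
$$
\av{(1+h)^\eta|X_{n+1}|^p}_B\leq|X_n|^p\big(1-\epsilon\av{h^2}_B\big)
+p|X_n|^{p-1}c_B\av{|h|}_B+Nc_B^p .
$$
As $p'\geq2$, we have $|h|^{p'}\leq Nh^2$. By Young's inequality the
right-hand side is therefore at most $|X_n|^p+Nc_B^p$. Multiply by
$|B|Y_n^\eta$ and sum over $B$ and $n$. Since $Y_n^\eta\to g^p$ a.e., Fatou's
lemma gives \eqref{wil} for these $\phi_B$.

For smooth $\phi_B$ with $\ell_B=2^{-n}$, write
$\phi_B=\sum_{i\geq0}(P_{n+i+1}-P_{n+i})\phi_B$. The $i$th term is a sum of
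functions of the above kind, bounded by $N2^{-i}c_B$ and attached to the
cubes $B'\subset B$ of edge $2^{-n-i}$. By concavity,
\begin{equation}\label{conc}
\sum_{B'}|B'|\av{g^r}_{B'}^{\eta}\leq|B|\av{g^r}_B^{\eta}.
\end{equation}
Hence the sum over $B$ of the $i$th terms satisfies \eqref{wil} with the
additional factor $2^{-ip}$. Minkowski's inequality finishes the proof. \qed

\medskip
{\bf Proof of Theorem \ref{suff}}. Assume that
$[g]_{k,1}=\|u\|_{E^{1,2}}=1$.

{\em Step 1. Reduction to a unit cylinder.} Take
$\zeta\in C_0^\infty(\bR^{d+1})$, even in $x$ and with unit integral. Let
$u_n$ be the convolution of $u$ with $2^{n(d+2)}\zeta(4^nt,2^nx)$, and let
$U_n=u_{n+1}-u_n$. For a dyadic box $Q$ of side $\ell=2^{-n}$, choose a
cylinder $Q^*\supset Q$ of radius $N\ell$ such that the values of $U_n$ on
$Q$ depend only on the values of $u$ on $Q^*$. Put $F_Q=\av{F[u]}_{Q^*}$.
Then
\begin{equation}\label{F1}
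F_Q\leq N\ell_Q^{-\beta}.
\end{equation}
By the parabolic Poincar\'e inequality there is an affine function $l(x)$
with $\av{|u-l|}_{Q^*}\leq N\ell^2F_Q$. Subtracting $l$ from $u$ does not
change $U_n$. Therefore
\begin{equation}\label{U}
|D^iU_n|\leq N\ell^{2-i}F_Q\quad\text{on }Q,\qquad i=0,1,2.
\end{equation}

It is enough to estimate $\rho^\beta\dashnorm gD^{2-k}u\|_{L_{p,q}(C)}$ for
$C\in\bC_\rho$ with $\rho=2^{-m}$, $m\geq0$. By \eqref{F1} and \eqref{U},
$$
|D^{2-k}u_m|\leq N\sum_{n=0}^m2^{n(\beta-k)}\leq
N\rho^{k-\beta}(1+\omega_k(\rho)).
$$
Since $r\geq p$ and $s\geq q$, the contribution of $u_m$ is at most $N$. To
treat $u-u_m$, replace $u$ and $g$ with $\rho^{\beta-2}u(\rho^2t,\rho x)$ and
$\rho^kg(\rho^2t,\rho x)$. This increases neither $\|F[u]\|_E$ nor
$[g]_{k,1}$. So it remains to prove that
\begin{equation}\label{goal}
\|I_CgD^{2-k}(u-u_0)\|_{L_{p,q}}\leq N,\qquad C\in\bC_1,
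\end{equation}
using only that $\|F[u]\|_E\leq1$ and $[g]_{k,1}\leq1$.

Let $\cQ$ be the family of dyadic boxes that meet $C$. Let $C^*$ be a
cylinder of radius $N$ containing all $Q^*$, $Q\in\cQ$, and put
$G=M_2M_1(F[u]I_{C^*})$. Then
\begin{equation}\label{F2}
\|G\|_{L_{p,q}}\leq N,\qquad F_Q\leq N\inf_QG\quad(Q\in\cQ).
\end{equation}
Since $D^{2-k}u_n\to D^{2-k}u$ a.e., we have on $C$
$$
|D^{2-k}(u-u_0)|\leq NV,\qquad V:=\sum_{Q\in\cQ}\ell_Q^kF_QI_Q .
$$
If $\beta<k$, then $V\leq N$ and \eqref{goal} follows. Below $\beta\geq k$.

{\em Step 2. Cases} (a), (e), {\em and the case $\beta=k$, $r>p$, $s>q$.}
In all of them $\Phi\leq k$, so that $\ell_Q^k\leq\ell_Q^\Phi$. Put
$1/m_i=1/p_i-1/r_i$. By H\"older's inequality it suffices to prove that
\begin{equation}\label{emb}
\|VI_C\|_{(m_1,m_2)}\leq N.
\end{equation}
As in Hedberg \cite{He}, we use that for $A\geq0$, $\gamma>0$, and
$0<\vartheta<1$,
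\begin{equation}\label{hed}
\sum_n2^{-n\vartheta\gamma}\min(A,2^{n\gamma})\leq NA^{1-\vartheta}.
\end{equation}
Take $i,j$ as in \eqref{Phi}.

First let $r_i>p_i$. If $\beta\leq d_i/p_i$ or $p_i/r_i=p_j/r_j$, then
$\Phi=\vartheta\beta$ with $\vartheta=p_i/r_i$. By \eqref{F1}, \eqref{F2},
and \eqref{hed} we get $V\leq NG^{1-\vartheta}$. This yields \eqref{emb},
because $p_l/(1-\vartheta)\geq m_l$ for $l=1,2$.

Otherwise $\Phi=\vartheta\beta+\gamma$, where $\vartheta=p_j/r_j$ and
$\gamma=d_i(1/r_i-\vartheta/p_i)\in(0,d_i)$. Now
$\ell_Q^kF_Q\leq N\ell_Q^\gamma\inf_QG^{1-\vartheta}$. Hence $V$ is at most
$N$ times the convolution of $G^{1-\vartheta}$, in $y_i$ alone, with
$|x|^{\gamma-d}$ if $y_i=x$ and with $|t|^{\gamma/2-1}$ if $y_i=t$. We have
$$
\frac{1-\vartheta}{p_i}-\frac\gamma{d_i}=\frac1{m_i}>0,\qquad
\frac{1-\vartheta}{p_j}=\frac1{m_j}.
$$
So \eqref{emb} follows from the Hardy--Littlewood--Sobolev inequality,
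preceded by Minkowski's inequality if $i=2$.

Next let $r_i=p_i$, so that $m_i=\infty$ and $\beta>k\geq\Phi$. By
\eqref{Phi}, $\gamma:=\beta-d_i/p_i>0$ and $\Phi=d_i/p_i+\vartheta\gamma$,
where $\vartheta=p_j/r_j<1$. Set
$$
H_n=\sum_{\ell_Q=2^{-n}}\ell_Q^{d_i/p_i}F_QI_Q,\qquad H=\sup_nH_n .
$$
Then $H_n\leq N2^{n\gamma}$, and by \eqref{hed}
\begin{equation}\label{VH}
V=\sum_n2^{-n(k-\Phi)}2^{-n\vartheta\gamma}H_n\leq NH^{1-\vartheta}.
\end{equation}
If $i=1$, then \eqref{F2} gives $H\leq N\|G(\cdot,y_2)\|_{L_{p_1}}$, and
\eqref{emb} follows.

If $i=2$, we are in case (e). Fix $y_2$, let $J_n\ni y_2$ be the outer dyadic
box of side $2^{-n}$, and put $\alpha_n=\|H_n(\cdot,y_2)\|_{L_{p_1}}$. By
\eqref{F2},
$$
\alpha_n^{p_2}\leq N\int_{J_n\setminus J_{n+1}}
\|G(\cdot,y)\|_{L_{p_1}}^{p_2}\,dy,\qquad\text{so that}\quad
\sum_n\alpha_n^{p_2}\leq N.
$$
We have to bound $V(\cdot,y_2)$ in $L_{m_1}$, where $m_1=p_1/(1-\vartheta)$.
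If $\Phi<k$, use $V\leq N\sum2^{-n(k-\Phi)}H_n^{1-\vartheta}$. If
$p_2\leq p_1$, use \eqref{VH} and
$\|H(\cdot,y_2)\|_{L_{p_1}}^{p_1}\leq\sum\alpha_n^{p_1}\leq N$.

In the remaining case $\Phi=k$, $\gamma=d_1/p_1$, and $p_2\leq m_1$. Since
$H_n(\cdot,y_2)$ is constant on boxes of measure $2^{-nd_1}$, it is bounded
by $2^{n\gamma}\alpha_n$. Thus the $n$th term $V_n$ of the sum in \eqref{VH}
satisfies
$$
\max\big(\|V_n\|_{L_{p_1}},2^{-n\gamma}\|V_n\|_{L_\infty}\big)
\leq2^{-n\gamma\vartheta}\alpha_n .
$$
The discrete $J$-method and the equality
$(L_{p_1},L_\infty)_{\vartheta,m_1}=L_{m_1}$ (see \cite[Chapters 3, 5]{BL})
give $\|V(\cdot,y_2)\|_{L_{m_1}}^{m_1}\leq N\sum\alpha_n^{m_1}\leq N$.

{\em Step 3. Case} (b) {\em and the case $\beta=k$, $(r,s)=(p,q)$.} We argue
by duality, in the spirit of P\'erez \cite{Pe}. Take $h\geq0$ with
$\|h\|_{(p_1',p_2')}=1$ and put $\nu_Q=\ell_Q^k\int_Qgh$. Then
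$\int gVh\leq N\sum\nu_Q\inf_QG$, and for every $S\in\cQ$
\begin{equation}\label{nu}
\sum_{Q\subset S}\nu_Q\leq2\nu_S\leq
2|S|\ell_S^k\dashnorm g\|_{L_{r,s}(S)}\dashnorm h\|_{L_{r',s'}(S)}.
\end{equation}
In case (b) the right-hand side is at most $N\int_SW$, where
$$
W=\big(M_2\tilde h^{r_2'}\big)^{1/r_2'},\qquad
\tilde h=\big(M_1h^{r_1'}\big)^{1/r_1'} .
$$
Since $r_1'<p_1'$, we have $\|\tilde h\|_{(p_1',p_2')}\leq N$. Since
$r_2'<\min(p_1',p_2')$, we then have $\|W\|_{(p_1',p_2')}\leq N$. Lemma
\ref{carl} gives $\int gVh\leq N\int GW\leq N$.

In the second case $p_1'\geq p_2'$, and
$\ell_S^k\dashnorm g\|_{L_{p,q}(S)}\leq N/(n+1)$ for $\ell_S=2^{-n}$. Let
$h_n$ equal $\dashnorm h\|_{L_{p',q'}(S)}$ on each dyadic box $S$ of side
$2^{-n}$. Let $J\ni y_2$ be the outer dyadic box of that side. Minkowski's
inequality with exponent $p_1'/p_2'$ gives
$$
\|h_n(\cdot,y_2)\|_{L_{p_1'}}^{p_2'}\leq\frac1{|J|}\int_J
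\|h(\cdot,y)\|_{L_{p_1'}}^{p_2'}\,dy ,
$$
so $\|h_n\|_{(p_1',p_2')}\leq1$. By the same inequality, the function
$W_j=\big(\sum h_n^{p_2'}\big)^{1/p_2'}$, with the sum over
$2^j\leq n+1<2^{j+1}$, has norm at most $2^{j/p_2'}$. By \eqref{nu} and Lemma
\ref{carl}, the boxes with $n$ in this range contribute to $\int gVh$ at most
$N2^{-j}\int GW_j\leq N2^{-j/p_2}$. This is summable in $j$.

{\em Step 4. Case} (c) {\em with $kp_1>d_2$, and case} (d). Put $\pi=p_1$.
If $p_2>p_1$, which can happen only in case (d), fix $\sigma$ with
$(r_2/\pi)'<\sigma<(p_2/\pi)'$. By Lemma \ref{extr} it suffices to prove that
\begin{equation}\label{wgoal}
\int(gV)^\pi w\leq N\int G^\pi w
\end{equation}
for $w$ satisfying \eqref{w}. Let $(w_0,w_1)=(1,w)$ if $p_2\leq p_1$, and
$(w_0,w_1)=(w,1)$ otherwise. Introduce
$$
d\mu=g^\pi w_0\,dxdt,\qquad
\Lambda_Q=\frac{\ell_Q^{k\pi}\mu(Q)}{|Q|\inf_Qw_0}.
$$
By H\"older's inequality, $\Lambda_Q$ is bounded by a constant $N_2$. For
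$j\geq0$ let $\cF_j$ consist of the $Q\in\cQ$ with
$2^{-j-1}N_2<\Lambda_Q\leq2^{-j}N_2$. Boxes with $\mu(Q)=0$ can be ignored.
We claim that
\begin{equation}\label{pack}
\sum_{Q\in\cF_j,\,Q\subset S}\mu(Q)\leq N(1+j)\mu(S),\qquad S\in\cF_j .
\end{equation}

Let $A_i$ be the union of the boxes in this sum that have side
$2^{-i}\ell_S$. Each of them satisfies
$\mu(Q)/|Q|\geq2^{ik\pi-1}\mu(S)/|S|$. Hence $|A_i|\leq2^{1-ik\pi}|S|$.

In case (c) it follows that each section of $A_i$ with $y_2$ fixed has
measure at most $2^{1-i(k\pi-d_2)}|S_1|$. We then apply H\"older's inequality
in $y_1$, using $r_1>\pi=r_2$. In case (d) the projection of $A_i$ on $S_2$
has measure at most $2^{1-i(k\pi-d_1)}|S_2|$. We then apply H\"older's
inequality in $y_2$, using $r_2>\pi$ and, if $w_0=w$, \eqref{w} and
$\pi/r_2+1/\sigma<1$. In both cases, for some $\epsilon>0$,
$$
\mu(A_i)\leq N2^{-i\epsilon}\ell_S^{-k\pi}|S|\inf_Sw_0
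\leq N2^{j-i\epsilon}\mu(S).
$$
Also $\mu(A_i)\leq\mu(S)$. Summing the smaller of the two bounds over $i$
proves \eqref{pack}.

As a consequence, for any numbers $c_Q\geq0$,
\begin{equation}\label{dual}
\int\Big(\sum_{\cF_j}c_QI_Q\Big)^\pi d\mu\leq
N(1+j)^{\pi-1}\sum_{\cF_j}c_Q^\pi\mu(Q).
\end{equation}
Indeed, let $h\geq0$ and let $h_Q$ be its $\mu$-average over $Q$. By
\eqref{pack}, Lemma \ref{carl}, and Doob's maximal inequality,
$\sum_{\cF_j}h_Q^{\pi'}\mu(Q)\leq N(1+j)\int h^{\pi'}d\mu$. H\"older's
inequality applied to $\sum c_Qh_Q\mu(Q)$ then gives \eqref{dual}.

Take $c_Q=\ell_Q^kF_Q\sup_Qw_1^{1/\pi}$ and put
$\nu_Q=\ell_Q^{k\pi}\mu(Q)\sup_Qw_1$. For $S\in\cF_j$,
$$
\sum_{Q\subset S}\nu_Q\leq2\nu_S\leq N2^{-j}|S|\inf_Sw_0\sup_Sw_1
\leq N2^{-j}\int_Sw .
$$
By \eqref{dual}, \eqref{F2}, and Lemma \ref{carl}, the part of $V$
corresponding to $\cF_j$ satisfies \eqref{wgoal} with the constant
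$N(1+j)^{\pi-1}2^{-j}$. Minkowski's inequality now yields \eqref{wgoal}.

{\em Step 5. The rest of case} (c). Here the order is standard, $k=1$,
$q\leq s=p\leq2$, and $r>p$. Instead of estimating $V$, we use the
cancellation in the gradient.

For each $n$, the interiors of the cubes \eqref{grid}, taken over all $e$,
form a periodic open cover of $\bR^d$. Take a smooth partition of unity
$\zeta_B$ subordinate to it, with $|D^i\zeta_B|\leq N2^{ni}$ for $i\leq2$.
Fix $l\in\{1,\dots,d\}$. For a dyadic box $Q=J\times B$ of side $2^{-n}$ put
$\phi_Q=I_J(t)D_l(\zeta_BU_n)$. This function has zero integral in $x$, and
$|D\phi_Q|\leq NF_Q$ by \eqref{U}. On $C$, the function $D_l(u_m-u_0)$ is the
sum of $2^d$ finite sums $X=\sum_Q\phi_Q$. Each of them runs over boxes of
one grid that meet $C$.

Let $w(t)$ satisfy \eqref{w}. Applying Lemma \ref{wilson} for each $t$, we get
$$
\int|gX|^pw\leq N\sum_QF_Q^p\nu_Q,\qquad
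\nu_Q=\ell_Q^p|B|\sup_Jw\int_J\av{g^r(t,\cdot)}_B^{p/r}\,dt .
$$
By \eqref{conc} and because $s=p$,
$$
\sum_{Q\subset S}\nu_Q\leq2\nu_S
=2|S|\sup_Sw\,\big(\ell_S\dashnorm g\|_{L_{r,s}(S)}\big)^p\leq N\int_Sw .
$$
Lemmas \ref{carl} and \ref{extr}, together with \eqref{F2}, give
$\|gX\|_{L_{p,q}}\leq N$. Letting $m\to\infty$ and using Fatou's lemma, we
arrive at \eqref{goal}. \qed

\section{Proof of Theorem \ref{nec}}\label{s6}

In this section $\beta>k$. Mollification does not increase Morrey norms. So,
to disprove \eqref{mult}, we may use bounded $g$ with compact support instead
of smooth ones.

Let $\|h\|_*$ be defined as $\|h\|_{E_{r,s,k}}$, but with all $\rho>0$
allowed. Put
$$
\cK(\pi_1,\pi_2)=\sup\frac{\|hD^{2-k}v\|_{(\pi_1,\pi_2)}}
{\|h\|_*\|F[v]\|_{(\pi_1,\pi_2)}},
$$
where the supremum is over nonzero $v\in C_0^\infty$ and nonzero bounded
$h\geq0$ with compact support. Smooth $h$ give the same supremum, and the
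quotient is invariant under parabolic dilations.

If $\Phi>k$, then $d/r+2/s>k$. In that case, for finitely many such $h_j$
translated sufficiently far from each other,
\begin{equation}\label{far}
\Big\|\sum_jh_j\Big\|_*\leq\max_j\|h_j\|_* .
\end{equation}
Indeed, a cylinder that meets two supports has a large radius $\rho$, and its
contribution is at most $N\rho^{k-d/r-2/s}\sum\|h_j\|_{L_{r,s}}$.

\begin{lemma}\label{transf}
Let $\Phi>k$. If $\cK(p_1,p_1)=\infty$ or $\cK(p_1,p_2)=\infty$, then
\eqref{mult} fails.
\end{lemma}

Proof. We first show that $\cK(p_1,p_1)\leq N\cK(p_1,p_2)$. Let $v,h$ be
smooth and supported in $C_1$, and let $y_2$ range over $\bR^m$. Let $e_j$ be
the points of $L^{-1}\bZ^m\cap[-2,2)^m$, and choose points $z_j$ far from
each other. For continuous $\varphi$ supported in $C_1$ set
$T\varphi=\sum_j\varphi(y_1-z_j,y_2-e_j)$. By \eqref{far},
$\|Th\|_*\leq\|h\|_*$. The expression
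$L^{-m}\|T\varphi(\cdot,y_2)\|_{L_{p_1}}^{p_1}$ is a Riemann sum. As
$L\to\infty$ it converges uniformly to
$$
\int_{[-2,2)^m}\|\varphi(\cdot,y_2-e)\|_{L_{p_1}}^{p_1}\,de .
$$
This function equals $\|\varphi\|_{(p_1,p_1)}^{p_1}$ on $[-1,1]^m$, is
nowhere larger, and vanishes outside $[-3,3]^m$. Hence
$\|T\varphi\|_{(p_1,p_2)}\asymp L^{m/p_1}\|\varphi\|_{(p_1,p_1)}$ for large
$L$. Applying this to $\varphi=F[v]$ and $\varphi=h|D^{2-k}v|$ proves the
claim.

Thus $\cK(p_1,p_2)=\infty$ in either case. Given $K$, take smooth $v,h$
supported in $C_1$ with
$$
\|h\|_*=1,\qquad\|F[v]\|_{L_{p,q}}=1,\qquad\|hD^{2-k}v\|_{L_{p,q}}\geq K.
$$
By Poincar\'e's inequality, $\|v,Dv\|_{L_{p,q}}\leq N$. Since $\Phi>k$, there
are $\xi_i\in(0,d_i)$ such that
$$
\gamma:=\beta-\xi_1/p_1-\xi_2/p_2>0,\qquad\xi_1/r_1+\xi_2/r_2>k .
$$
For large $R$, take in the variable $y_i$ a cubic lattice with cells of
measure $R^{\xi_i}$. Let $S\varphi$ be the sum of the translates of $\varphi$
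by those points of the product lattice that lie in $C_{R/2}$. These points
form a product set. So, for $C\in\bC_\rho$ with $1\leq\rho\leq R$,
$$
\rho^\beta\dashnorm S\varphi\|_{L_{p,q}(C)}\leq N\|\varphi\|_{L_{p,q}}\,
\rho^\beta\prod_{i=1}^2\big(\rho^{-d_i}+R^{-\xi_i}\big)^{1/p_i}.
$$
The logarithm of the right-hand side is convex in $\ln\rho$. Checking
$\rho=1$ and $\rho=R$, we see that this side is at most
$NR^\gamma\|\varphi\|_{L_{p,q}}$. For $\rho\leq1$ the left-hand side is at
most $\sup|\varphi|$, so the same bound holds once $R$ is large. For $C=C_R$
the left-hand side is comparable to $R^\gamma\|\varphi\|_{L_{p,q}}$.

The same computation with $r,s,k$ in place of $p,q,\beta$ shows that
$\rho^k\dashnorm Sh\|_{L_{r,s}(C)}\leq N$ for $1\leq\rho\leq R$. This also
holds for $\rho\leq1$, since then $C$ meets at most one translate. Finally,
put
$$
u=R^{\beta-2-\gamma}(Sv)(R^2t,Rx),\qquad g=R^k(Sh)(R^2t,Rx).
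$$
Then $\|u\|_{E^{1,2}}\leq N$, $\|g\|_{E_{r,s,k}}\leq N$, and
$\|gD^{2-k}u\|_E\geq K/N$. \qed

\medskip
{\bf Proof of Theorem \ref{nec}}.

{\em Step 1. Periodic coefficients.} Take $v\in C_0^\infty$ with
$|D^{2-k}v|=1$ on $C_1$. Let $\varphi\geq0$ be bounded and $1$-periodic with
$\|\varphi\|_{L_{r_i}(0,1)}=1$. Put $h=\varphi(Lz)I_{C_1}$, where $z$ is one
coordinate of $y_i$. For large $L$ we have $\|h\|_{E_{r,s,k}}\leq N$. Indeed,
either a cylinder spans a full period in $z$, or its radius satisfies
$\rho^k\sup\varphi\leq1$. On the other hand, a mixed norm of $h$ with
exponent $\pi>r_i$ in $y_i$ is at least $\|\varphi\|_{L_\pi(0,1)}/N$, which
can be arbitrarily large.

This disproves \eqref{mult} if $r_i<p_i$ for some $i$. If $\Phi>k$ and
$r_2<p_1$, it gives $\cK(p_1,p_1)=\infty$, and Lemma \ref{transf} applies.

From now on $r\geq p$, $s\geq q$, and $\pi:=p_1$. We claim that only the
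following pairs remain to be considered:
\begin{itemize}
\item[(A1)] $\Phi>k$, $r=\pi$, $k\pi\leq d$;
\item[(A2)] $\Phi>k$, $r=s=\pi$ (and then $k\pi<d+2$);
\item[(A3)] $\Phi>k$, the order is reversed, $k=1$, $s=\pi\leq2$;
\item[(B)] $\Phi>k$, $r_2=p_2>p_1$;
\item[(C)] $\Phi=k$, $r_1>p_1$, $r_2=p_2>p_1$, and either $\beta<\kappa$ or
$1/p_1>1/p_2+1/r_1$.
\end{itemize}
If $\Phi\leq k$, then $(r,s)\neq(p,q)$, because $\Phi=\beta$ for that pair.
The failure of (a) and (e) then means (C). Let $\Phi>k$ and $r_2\geq p_1$,
and suppose that (B) does not hold. If $r_2=p_1$, the failure of (c) leads to
(A1) or (A2). Otherwise $r_2>\max(p_1,p_2)$, and the failure of (b) and (d)
leads to (A1) or (A3).

{\em Step 2. Cantor sets.} Such sets are the usual source of counterexamples
to the Fefferman--Phong inequality; see, for instance, \cite{SST}. Let $Y$ be
one of the groups of variables $t$, $x$, $(t,x)$. Let $m=2$, $d$, $d+2$ be
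its parabolic dimension, and let $0<\tau\leq m$. Start with a unit box in $Y$.

If $\tau<m$, cut each box into $2^m$ boxes of half the side. Then shrink each
of these about its center, so that its side is $2^{-m/(m-\tau)}$ times the
side of its parent. If $\tau=m$, keep one concentric box of half the side.
Let $\ell_j$ be the side of the boxes of generation $j$, and let $K_j$ be
their union. Counting boxes gives
\begin{equation}\label{cantor}
|K_j|=\ell_j^\tau,\qquad\av{I_{K_n}}_J\leq N(\ell_n/\rho)^\tau
\end{equation}
for every box $J$ of any side $\rho>0$.

For the boxes $Q$ of generations $j\geq1$, take cutoff functions $\chi_Q$
obtained from one function by translation and parabolic dilation. We choose
them equal to $1$ near $Q$, supported in the parent of $Q$, and with disjoint
supports within each generation.

{\em Step 3. Cases} (A1)--(A3). Take $\tau=k\pi$, with $Y=x$ in case (A1) and
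$Y=(t,x)$ in case (A2). Let $x_Q$ be the spatial center of $Q$, and set
\begin{equation}\label{vh}
v=\sum_{j=1}^n\sum_{\ell_Q=\ell_j}\chi_Q\,(x^1-x_Q^1)^{2-k},\qquad
h=\ell_n^{-k}I_{K_n}.
\end{equation}
The time derivative and the second derivatives of the term with index $Q$ are
bounded by $N\ell_Q^{-k}$, and they vanish where $\chi_Q$ is locally
constant. So for different $Q$ they have disjoint supports. In $L_\pi(Y)$ we
obtain
$$
\|F[v]\|_{L_\pi}^\pi\leq N\sum_{j=1}^n\ell_j^{-k\pi}|K_j|\leq Nn,\qquad
\|hD^{2-k}v\|_{L_\pi}\geq n/N,
$$
where we used that $|D^{2-k}v|=n$ on $K_n$.

If $Y$ does not contain all the variables, multiply $v$ by a fixed cutoff
function of the remaining ones, and multiply $h$ by the indicator of a box on
which this cutoff equals $1$. By Poincar\'e's inequality the two estimates
are preserved. By \eqref{cantor}, $\|h\|_*\leq N$. Hence
$\cK(\pi,\pi)\geq n^{1-1/\pi}/N$ for every $n$, and Lemma \ref{transf}
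applies.

In case (A3) we use \eqref{vh} with $Y=(t,x^1)$ and a different Cantor set,
whose projection on the $x^1$-axis is all of $[0,1)$. Let $\ell_j=4^{-j}$.
Cut each box into $16\times4$ boxes $Q_{il}$, where $0\leq i<16$ numbers the
time intervals and $0\leq l<4$ the space intervals. At a {\em thick} step
keep all $Q_{il}$ with $i\equiv2l\pmod4$. At a {\em thin} step keep only
those of them with $i<4$.

The number $\nu_j$ of boxes of generation $j$ lying over a point
$x^1\in[0,1)$ does not depend on the point. It is multiplied by $4$ at a
thick step and by $1$ at a thin one. Since $1\leq4^{2-\pi}<4$, the steps can
be chosen so that $\nu_j\asymp\ell_j^{\pi-2}$. Then $|K_j|\asymp\ell_j^\pi$.
Moreover, for each fixed $x^1$, the section of $K_n$ satisfies the inequality
in \eqref{cantor} with $\tau=\pi$. Since $t$ is the inner variable and
$s=\pi$, this gives $\|h\|_*\leq N$.

Any two boxes of one generation are separated by at least one row or one
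column. So we can take $\chi_Q$ equal to $1$ on $Q$ extended on all sides by
a quarter of its edges, and supported in $Q$ extended by a third of its
edges. These functions have disjoint supports within each generation, and
$\chi_Q=1$ near the supports of the cutoffs of the descendants of $Q$. The
estimates for \eqref{vh} therefore hold as before, and $\cK(\pi,\pi)=\infty$.

{\em Step 4. Case} (B). Here and in Step 5 we use the following fact. If the
sets $K_j$ are nested and their measures decrease at least geometrically,
then
\begin{equation}\label{geom}
\Big\|\sum_{j=1}^n|K_j|^{-1/p_2}I_{K_j}\Big\|_{L_{p_2}}\leq Nn^{1/p_2}.
\end{equation}
Indeed, at each point the sum is comparable to its last nonzero term.

Take the Cantor set of Step 2 with $Y=y_2$ and $\tau=\min(kp_2,d_2)$. Let
$B_1,\dots,B_n$ be boxes in $y_1$ of sides $\ell_1,\dots,\ell_n$, far from
each other. Set
$$
h_j=\ell_j^{-k}\big(|K_j|/|K_n|\big)^{1/p_2}I_{B_j\times K_n},\qquad
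h=\sum_jh_j .
$$
By \eqref{cantor}, for $C\in\bC_\rho$,
$$
\rho^k\dashnorm h_j\|_{L_{r,s}(C)}\leq
N(\rho/\ell_j)^{k-\tau/p_2}\min\big(1,(\ell_j/\rho)^{d_1/r_1}\big)\leq N,
$$
because $0\leq k-\tau/p_2\leq d_1/r_1$. By \eqref{far}, $\|h\|_*\leq N$.

For each box $J$ of generation $j$, put $Q=B_j\times J$ and
$\chi_Q=\chi_{B_j}\chi_J$, where $\chi_{B_j}$ is a cutoff function for $B_j$
at scale $\ell_j$. Let $v$ be the sum over $j$ and $J$ of
$$
\ell_j^{k-d_1/p_1}|K_j|^{-1/p_2}\chi_Q\,(x^1-x_Q^1)^{2-k}.
$$
Then $\|F[v](\cdot,y_2)\|_{L_{p_1}}\leq
N\sum_j|K_{j-1}|^{-1/p_2}I_{K_{j-1}}(y_2)$. By \eqref{geom},
$\|F[v]\|_{L_{p,q}}\leq Nn^{1/p_2}$. For $y_2\in K_n$ the functions
$h_jD^{2-k}v(\cdot,y_2)$ have disjoint supports, and each has $L_{p_1}$-norm
$|K_n|^{-1/p_2}$. Thus $\|hD^{2-k}v\|_{L_{p,q}}=n^{1/p_1}$. Since $p_1<p_2$,
we get $\cK(p_1,p_2)=\infty$, and Lemma \ref{transf} applies.

{\em Step 5. Case} (C). Here we work in the Morrey spaces directly. By
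\eqref{Phi},
$$
\xi:=p_1(\beta-d_2/p_2)=r_1(k-d_2/p_2)\in(0,d_1],
$$
and $\xi=d_1$ exactly when $\beta=\kappa$. Put $\eta=n^{-p_1/p_2}$ if
$\xi<d_1$, and $\eta=1$ if $\xi=d_1$.

We successively choose small numbers $\ell_1,\dots,\ell_n$ with
$\ell_{j+1}\leq\ell_j/4$, and unions $A_j$ of boxes of side $\ell_j$ lying in
a unit box in $y_1$. We require that all the doubled boxes be disjoint and
that $|A_j|\asymp\eta\ell_j^\xi$. If $\xi=d_1$, each $A_j$ is a single box.
If $\xi<d_1$, center the boxes at the points of a cubic lattice with cells of
measure $\ell_j^{d_1-\xi}/\eta$, and discard those whose doubles meet earlier
doubles. The earlier doubles have small total measure, so for small $\ell_j$
at most half of the boxes are discarded.

Let $A_j^*$ be the union of the doubled boxes of $A_j$. For a box $B$ in
$y_1$ of side $\rho\leq1$, put $\alpha_j=(\rho/\ell_j)^\xi\av{I_{A_j^*}}_B$.
Then
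$$
\alpha_j\leq(\rho/\ell_j)^\xi\ \ \text{if }\rho<\ell_j,\qquad
\alpha_j\leq N\big((\ell_j/\rho)^{d_1-\xi}+\eta\big)\ \ \text{if }\rho\geq\ell_j .
$$
For either choice of $\eta$ this means that
$\alpha_j\leq N(\epsilon_j+\eta)$, where $\sum_j\epsilon_j^{1/p_1}\leq N$.

Let $J_j$ be concentric boxes in $y_2$ of sides $\ell_j$, with doubles
$J_j^*$. Let $Q$ run through the boxes of side $\ell_j$ that make up
$A_j\times J_j$. Take cutoffs $\chi_Q$ equal to $1$ on $Q$ and supported in
its double. Define
$$
u=\sum_{j=1}^n\ell_j^{k-\beta}\sum_Q\chi_Q\,(x^1-x_Q^1)^{2-k},\qquad
g=|J_n|^{-1/p_2}I_{J_n}(y_2)\sum_{j=1}^n\ell_j^{-\xi/r_1}I_{A_j}(y_1).
$$
We have $\varphi:=|u|+|Du|+F[u]\leq N\sum_j\ell_j^{-\beta}I_{A_j^*\times J_j^*}$.
For a box $S=B\times J$ of side $\rho\leq1$, the definition of $\xi$ and
\eqref{geom} give
\begin{gather*}
\rho^\beta\dashnorm\varphi\|_{L_{p,q}(S)}\leq
N\Big\|\sum_j\alpha_j^{1/p_1}|J_j^*|^{-1/p_2}I_{J_j^*}\Big\|_{L_{p_2}}
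\leq N\big(1+\eta^{1/p_1}n^{1/p_2}\big),\\
\rho^k\dashnorm g\|_{L_{r,s}(S)}\leq N\Big(\sum_j\alpha_j\Big)^{1/r_1}
\leq N(1+n\eta)^{1/r_1}.
\end{gather*}
On the other hand,
$$
N\|gD^{2-k}u\|_E\geq\|gD^{2-k}u\|_{L_{p,q}}
=\Big(\sum_j\ell_j^{-\xi}|A_j|\Big)^{1/p_1}\asymp(n\eta)^{1/p_1}.
$$
So \eqref{mult} would imply that
$$
(n\eta)^{1/p_1}\leq N\big(1+\eta^{1/p_1}n^{1/p_2}\big)(1+n\eta)^{1/r_1}.
$$
If $\beta<\kappa$, the first bracket equals $2$ and $n\eta\to\infty$, which
contradicts $r_1>p_1$. If $\beta=\kappa$, then $\eta=1$ and we get
$1/p_1\leq1/p_2+1/r_1$, which is excluded in (C). \qed

\end{document}
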